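\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Exact denominators and limits of theta operators]{Exact denominators and limits of theta operators on $v$-adic modular forms}
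\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Papanikolas and Zeng proved that the hyperdifferential operators $\Theta^r$ act on $v$-adic Drinfeld modular forms and that a Carlitz factorial clears their denominators. We find the exact denominator, for every order, place, weight, and type, in terms of a greedy decomposition of~$r$. We also determine all limits of scalar multiples of the operators $\Theta^r$. The method gives the valuations of all zeros of Goss polynomials outside the closed $v$-adic unit disc, as well as congruences of von Staudt and Kummer type for Bernoulli--Carlitz numbers.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

In Serre's theory of $p$-adic modular forms~\cite{Serre}, the powers of Ramanujan's operator $\vartheta = \bq\, d/d\bq$ are easy to control, because $\vartheta^r(\bq^n) = n^r \bq^n$. Each of them has norm~$1$. If $r$ tends to infinity while converging in weight space, then $\vartheta^r$ converges, and the limit again acts on $p$-adic modular forms. The purpose of this paper is to find the precise counterparts of these two facts for Drinfeld modular forms.

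Let $q$ be a power of a prime $p$, let $A = \FF_q[\theta]$ and $K = \FF_q(\theta)$, and let $v$ be the place of $K$ given by a monic irreducible polynomial $\wp$ of degree~$d$. Put $Q = q^d$. Goss~\cite{Goss14} and Vincent~\cite{Vincent14} defined $v$-adic modular forms as limits of $u$-expansions of Drinfeld modular forms for $\GL_2(A)$. We write $\cM_s^m$ for the space of those of weight $s$ and type $m$, and $\cM_s^m(A_v)$ for its integral elements (see \S\ref{S:prelim}). The powers of $\vartheta$ are replaced by the normalized hyperderivatives $\Theta^r = (-\tpi)^{-r} \partial_z^r$ of Bosser and Pellarin~\cite{BP}, where $\tpi$ is the Carlitz period. Papanikolas and Zeng~\cite[Thms.~6.1, 7.4]{PZ} expressed $\Theta^r$ through the Goss polynomial $G_{r+1}(u)$ and proved that
\[
  \Theta^r : \cM_s^m \to \cM_{s+2r}^{m+r}, \qquad
  \Pi_r \Theta^r : \cM_s^m(A_v) \to \cM_{s+2r}^{m+r}(A_v),
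\]
where $\Pi_r$ is the Carlitz factorial. Vincent~\cite{Vincent15} had shown that no factor is needed when $r < Q$. In \cite[Rem.~7.5]{PZ} Papanikolas and Zeng raised the question of the best possible denominator. They observed that $\Pi_r$ is the denominator of $G_{r+1}$ when $r$ is a power of $q$, and that it can be too large when $r+1$ is a power of~$q$.

We answer this question in all cases. Call a non-negative integer \emph{reduced} if its base $Q$ digits can be added together in base $p$ without carrying. Write $r = X_0 + X_1 + \cdots$, where each $X_b$ is the largest reduced integer not exceeding $r - X_0 - \cdots - X_{b-1}$, and set
\[
  \delta(r) = \sum_{b \ge 0} \bigl( \ord_v(\Pi_{X_b}) - bX_b \bigr).
\]
Our main result (Theorem~\ref{T:main}) is that whenever $\cM_s^m \neq 0$, we have for $a \in K_v$,
\begin{equation} \label{E:intro}
  a\Theta^r \bigl( \cM_s^m(A_v) \bigr) \subseteq \cM_{s+2r}^{m+r}(A_v)
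  \quad \Longleftrightarrow \quad \ord_v(a) \ge \delta(r).
\end{equation}
For instance, if $Q=9$ and $r = 645$, then the true denominator is $\wp^4$, whereas $\Pi_r$ is divisible by $\wp^{78}$. It follows (Corollary~\ref{C:extremes}) that $\Pi_r$ is optimal at $v$ exactly when $r$ is reduced, and that $\Theta^r$ itself preserves integrality exactly when the prime-to-$p$ part of $r+1$ is less than~$Q$.

We deduce \eqref{E:intro} from a result on Goss polynomials (Theorem~\ref{T:Goss}), which also shows that every zero of $G_{r+1}$ of negative $v$-adic valuation has valuation $-1/(Q^b(Q-1))$ for some $b \ge 0$, and counts the zeros for each~$b$. At the infinite place the zeros were studied by Gekeler~\cite{Gekeler13}, \cite{Gekeler21}, in the second paper by means of the greedy compositions of Sheats~\cite{Sheats}. Our decompositions resemble those of Sheats, but carries between the summands are allowed. We work in a Lubin--Tate coordinate on the formal Carlitz module. For Lubin--Tate groups in characteristic zero, estimates for the coefficients of powers of the exponential were obtained by Bannai and Kobayashi~\cite{BK}.

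We then turn to the second of Serre's facts. Papanikolas and Zeng~\cite{PZabs}, \cite{Zeng} found that Bernoulli--Carlitz numbers, and certain constructions involving hyperderivatives and Goss polynomials, have $v$-adic limits along special sequences of indices. We classify the limits of theta operators along all sequences and with all normalizations (Theorem~\ref{T:limits}). Up to scalars, the non-zero limits of sequences $a_i \Theta^{r_i}$ with $r_i \to \infty$ are exactly the operators
\[
  \cP_{n,c} \circ \Theta^b, \qquad n \ge 1, \quad 1 \le c \le Q-1, \quad b \ge 0,
\]
where $\cP_{n,c}$ is an explicit twisting operator of level $\wp^n$. All of these act on $v$-adic modular forms. A non-zero limit requires the digit sums of the $r_i$ to be bounded. So, in contrast with the classical case, no normalization yields a theta operator whose order in $\ZZ_p$ is anything but a non-negative integer.

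Finally, in \S\ref{S:BC} we apply our results to the Bernoulli--Carlitz numbers $BC_k$. We obtain a formula for $\ord_v(BC_k)$ when $Q-1$ divides $k$, and a congruence of Kummer type when it does not (Theorem~\ref{T:BC}). This determines $\ord_v(BC_k)$ for all $k$ when $d \le 2$, the case in which Perkins~\cite{Perkins14} proved lower bounds.

\section{Theta operators and $v$-adic modular forms} \label{S:prelim}

We keep the notation above, write $A_v$ and $K_v$ for the completions at $v$, and normalize $\ord_v(\wp) = 1$. The coefficient of $x^r$ in a series $F$ is denoted by $[x^r]F$, and $1$ counts as a power of~$p$.

Let $C$ be the Carlitz module, with $C_\theta(t) = \theta t + t^q$. Its exponential is $e_C(x) = \sum_{i \ge 0} x^{q^i}/D_i$, where $D_i$ is the product of the monic polynomials of degree $i$, and $e_C(ax) = C_a(e_C(x))$ for $a \in A$. If $n$ has base $q$ digits $n_i$, then $\Pi_n = \prod D_i^{n_i}$. Let $\ell(n)$ and $\ell_p(n)$ be the sums of the digits of $n$ in base $Q$ and base~$p$. By \cite[\S 9.1]{Goss},
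\begin{equation} \label{E:nu}
  \nu(n) := \ord_v(\Pi_n) = \sum_{i \ge 1} \biggl\lfloor \frac{n}{Q^i} \biggr\rfloor = \frac{n - \ell(n)}{Q-1}.
\end{equation}
Thus $\nu(n) \le n$, $\nu(n) + \nu(n') \le \nu(n+n')$, and $\nu(n)$ is a strictly increasing function of $\lfloor n/Q \rfloor$.

The Goss polynomials of the Carlitz module are given by $\sum_{r \ge 0} G_{r+1}(u) x^r = u/(1-ue_C(x))$ (see \cite[\S 3]{Gekeler88}). That is,
\begin{equation} \label{E:beta}
  G_{r+1}(u) = \sum_{j=0}^r \beta_{r,j} u^{j+1}, \qquad \beta_{r,j} = [x^r]\, e_C(x)^j.
\end{equation}
They are monic and satisfy $G_{pk} = G_k^p$.

Let $\cB = K \otimes_A A_v[[u]]$. For $f \in \cB$ let $\ord_v(f)$ be the least valuation of a coefficient of~$f$; this makes $\cB$ a Banach space over $K_v$. We define operators $\Delta_j$ on $\cB$ by
\[
  f\biggl( \frac{u}{1-tu} \biggr) = \sum_{j \ge 0} \Delta_j(f)\, t^j, \qquad \text{so that} \quad
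  \Delta_j(u^n) = \binom{n+j-1}{j} u^{n+j}.
\]
They preserve $A_v[[u]]$. By \cite[Cors.~4.10, 4.12]{PZ}, the action of $\Theta^r$ on expansions in $u = 1/e_C(\tpi z)$ is
\begin{equation} \label{E:Theta}
  \Theta^r = \sum_{j=0}^r \beta_{r,j} \Delta_j,
\end{equation}
and this formula defines $\Theta^r$ on $\cB$. In particular $\Theta^r(u) = G_{r+1}(u)$. The substitution above is the translation $1/u \mapsto 1/u - t$, and $e_C$ is additive, so
\begin{equation} \label{E:comp}
  \Delta_i \circ \Delta_j = \binom{i+j}{i} \Delta_{i+j}, \qquad
  \Theta^i \circ \Theta^j = \binom{i+j}{i} \Theta^{i+j}.
\end{equation}

The weight space is $\bbS = \ZZ/(Q-1)\ZZ \times \ZZ_p$, with $\ZZ$ embedded diagonally. For $s = (s_1,s_2) \in \bbS$ and $m \in \ZZ/(q-1)\ZZ$, the $K_v$-vector space $\cM_s^m$ consists of the limits in $\cB$ of sequences of $K$-rational Drinfeld modular forms for $\GL_2(A)$ of type $m$ whose weights tend to~$s$. It is zero unless $s_1 \equiv 2m \pmod{q-1}$. We put $\cM_s^m(A_v) = \cM_s^m \cap A_v[[u]]$. We will use the following results.

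\begin{thm}[{Papanikolas--Zeng \cite[Thm.~6.1, Prop.~5.8]{PZ}}] \label{T:PZ} \
\begin{enumerate}
\item[(a)] $\Theta^r(\cM_s^m) \subseteq \cM_{s+2r}^{m+r}$ for all $r \ge 0$.
\item[(b)] If a sequence of $v$-adic modular forms of type $m$ converges in $\cB$, and their weights converge to $s$, then the limit lies in $\cM_s^m$.
\end{enumerate}
\end{thm}

\section{Digits and greedy decompositions} \label{S:digits}

Write $Q = p^w$. If $n \ge 0$ has base $p$ expansion $\sum n_i p^i$, we call the sums
\[
  \lambda_a(n) = \sum_{i \equiv a \ (\mathrm{mod}\ w)} n_i
\]
the \emph{loads} of $n$. They depend on $a$ modulo $w$, and $\ell(n) = \sum_{a=0}^{w-1} \lambda_a(n) p^a$. The integer $n$ is \emph{reduced} if all of its loads are at most $p-1$, and we call it \emph{full} if they all equal $p-1$. A reduced integer has $\ell(n) \le Q-1$, with equality exactly when it is full. Let $\langle n \rangle$ be the multinomial coefficient obtained by dividing $\ell(n)!$ by the factorials of the base $Q$ digits of~$n$. By Lucas's theorem, $p \nmid \langle n \rangle$ if and only if $n$ is reduced.

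\begin{defn} \label{D:greedy}
For $r \ge 0$, let $R_0 = r$, let $X_b$ be the largest reduced integer with $X_b \le R_b$, and let $R_{b+1} = R_b - X_b$. The non-zero $X_b$ are the \emph{parts} of~$r$. We set
\begin{gather*}
  \delta(r) = \sum_{b \ge 0} \bigl( \nu(X_b) - R_{b+1} \bigr) = \sum_{b \ge 0} \bigl( \nu(X_b) - bX_b \bigr), \\
  J(r) = \sum_{b \ge 0} \ell(X_b) Q^b, \qquad
  \eta(r) = \prod_{b \ge 0} (-1)^{\nu(X_b)} \langle X_b \rangle \in \FF_p^{\times}.
\end{gather*}
\end{defn}

We always abbreviate $X = X_0$ and $R = R_1$, so that
\begin{equation} \label{E:recursion}
  \delta(r) = \nu(X) - R + \delta(R), \qquad J(r) = \ell(X) + QJ(R).
\end{equation}
To find $X$, one copies the base $p$ digits of $r$ from the left for as long as no load exceeds $p-1$. From the first position at which this fails, one writes in each position the largest digit that the loads allow.

\begin{exam} \label{Ex:645}
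Let $Q = 9$. The parts of $645 = (212220)_3$ are $576 = (210100)_3$, $64 = (2101)_3$, and $5 = (12)_3$. Hence $\delta(645) = (71-69) + (7-5) = 4$ and $J(645) = 485$, while $\nu(645) = 78$. The parts of $303$ are $288$ and $15$, and $\delta(303) = (35-15)+1 = 21$.
\end{exam}

\begin{lem} \label{L:basic}
Let $r \ge 0$, and let $P$ be a power of $p$.
\begin{enumerate}
\item[(a)] The largest reduced integer less than $QP$ is $(Q-1)P$, and $\nu((Q-1)P) = P-1$.
\item[(b)] If $X$ is not full, then $R < Q$ and $\nu(r) = \nu(X)$.
\item[(c)] $J(r) \equiv r \pmod{Q-1}$, and the prime-to-$p$ part of $J(r)+1$ is less than $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The non-zero digits of $(Q-1)P$ in base $p$ are $w$ consecutive digits $p-1$, so it is full. An integer strictly between $(Q-1)P$ and $QP$ has these digits and at least one other non-zero digit. With \eqref{E:nu} this gives~(a).

Suppose $X$ is not full, and let $a$ be the least index in $[0,w-1]$ with $\lambda_a(X) < p-1$. The sum $X + p^a$ involves no carry and is reduced. Therefore $R < p^a$ and $\lfloor r/Q \rfloor = \lfloor X/Q \rfloor$, which proves~(b). In this case $R$ is reduced, so $J(r) + 1 = \ell(X) + 1 + QR$. This number is divisible by $p^a$ and is less than $Q(R+1) \le Qp^a$, so its prime-to-$p$ part is less than $Q$. If $X$ is full, then $J(r) + 1 = Q(J(R)+1)$, and the same conclusion holds by induction. The congruence in (c) follows from $\ell(n) \equiv n \pmod{Q-1}$.
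\end{proof}

The next inequality is the reason that the greedy choice is the right one. Let $\rho(n)$ be the value of $\nu$ at the largest reduced integer not exceeding $n$, so that $\rho(n) \le \nu(n)$.

\begin{lem} \label{L:greedy}
Let $r \ge 1$, let $X' < X$ be reduced, and put $R' = r - X'$. Then
\[
  \nu(X') - R' + \rho(R') < \nu(X) - R.
\]
\end{lem}

\begin{proof}
We must show that
\begin{equation} \label{E:goal}
  \nu(X') + \rho(R') < \nu(X) + (X - X').
\end{equation}
The left-hand side is at most $\nu(X') + \nu(R') \le \nu(r)$. So if $X$ is not full, we are done by Lemma~\ref{L:basic}(b).

Assume that $X$ is full, and let $P$ be the largest power of $p$ dividing it. The integer $X^* = X - P + QP$ is obtained by moving one unit of the lowest non-zero digit of $X$ up by $w$ places. No carry occurs, because the corresponding load of $X-P$ is $p-2$. Thus $X^*$ is full and $\nu(X^*) = \nu(X) + P$. The integer $X^{**} = Q \lfloor X^*/Q \rfloor$ is also reduced, and $\nu(X^{**}) = \nu(X^*) > \nu(X)$, so $X^{**} > X$. By the maximality of $X$ we have $r < X^{**} \le X^*$. As $Q$ divides $X^{**}$, it follows that
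\[
  \nu(r) < \nu(X) + P \qquad \text{and} \qquad R < (Q-1)P.
\]
The first of these inequalities gives \eqref{E:goal} when $X - X' \ge P$.

If $X - X' < P$, then $X' = (X-P) + Y$ with $0 < Y < P$, and this sum has no carries. All loads of $X-P$ equal $p-1$, except that the one containing the position of $P$ equals $p-2$. Since $X'$ is reduced, $Y = P/Q^i$ for some $i \ge 1$, and $X'$ is full. Hence
\[
  \nu(X) - \nu(X') + (X-X') = \frac{Q}{Q-1} \biggl( P - \frac{P}{Q^i} \biggr) \ge P.
\]
On the other hand $R' < R + P < QP$, so $\rho(R') \le P-1$ by Lemma~\ref{L:basic}(a). This proves~\eqref{E:goal}.
\end{proof}

The last lemma of this section is needed only in \S\ref{S:limits}.

\begin{lem} \label{L:bounded}
Let $n \ge 0$ and $L \ge 1$. If $\ell_p(r) \le L$ and $Q^{n+L} \mid r$, then $r$ has at most $L$ parts, and each of them is divisible by $Q^n$.
\end{lem}

\begin{proof}
By induction on $L$, it suffices to show for $r \ge 1$ that $\ell_p(R) < \ell_p(r)$ and $Q^{n+L-1} \mid X$. Both are clear if $r = X$. Otherwise let $i$ be the highest position at which the base $p$ digits $r_i$ and $x_i$ of $r$ and $X$ differ. Then $x_i < r_i$, and so $i \ge w(n+L)$. Write
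\[
  r = H + r_i p^i + r', \qquad X = H + x_i p^i + Y,
\]
with $p^{i+1} \mid H$ and $0 \le r', Y < p^i$. The maximality of $X$ forces
\[
  \lambda_i(H) + x_i = p-1, \qquad Y = \sum_{l=i-w+1}^{i-1} \bigl( p-1-\lambda_l(H) \bigr) p^l.
\]
In particular $p^{i-w+1}$ divides $X$, and hence so does $Q^{n+L-1}$. Moreover
\[
  R = (r_i - x_i - 1)p^i + r' + p^{i-w+1} + \sum_{l=i-w+1}^{i-1} \lambda_l(H) p^l.
\]
As $\ell_p$ is subadditive,
\[
  \ell_p(R) \le r_i - x_i + \ell_p(r') + \ell_p(H) - \lambda_i(H) = \ell_p(r) - (p-1). \qedhere
\]
\end{proof}

\section{Goss polynomials at finite places} \label{S:Goss}

Our goal in this section is the following theorem, together with a refinement (Proposition~\ref{P:leading}) that identifies leading terms.

\begin{thm} \label{T:Goss}
Let $r \ge 0$, with $X_b$ and $R_b$ as in Definition~\ref{D:greedy}.
\begin{enumerate}
\item[(a)] We have $\ord_v(G_{r+1}) = -\delta(r)$.
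\item[(b)] Every zero of $G_{r+1}$ in $\overline{K}_v$ of negative valuation has valuation $-1/(Q^b(Q-1))$ for some $b \ge 0$. Counted with multiplicity, the number of zeros of this valuation is
\[
  Q^b (Q-1) \bigl( \nu(X_b) - R_{b+1} \bigr).
\]
\end{enumerate}
\end{thm}

The monomials in the $1/D_i$ that make up $\beta_{r,j}$ can cancel to high order at $v$. We avoid this by changing first the coordinate and then the basis of polynomials. Let
\[
  \Phi(y) = \wp y + y^Q,
\]
and let $\Phi_b$ be its $b$-th iterate, with $\Phi_0(y) = y$. The polynomial $C_\wp(t)$ has linear term $\wp t$ and is congruent to $t^Q$ modulo $\wp$ (see \cite[\S 2]{Hayes}). By the lemma of Lubin and Tate~\cite[Lem.~1]{LT}, there is therefore a series $\phi(t) = t + \cdots \in A_v[[t]]$ with $\phi \circ C_\wp = \Phi \circ \phi$. We put $y = \phi(t)$, so that $A_v[[t]] = A_v[[y]]$, and we put $\eps(x) = \phi(e_C(x))$. Then
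\begin{equation} \label{E:eps}
  \eps(\wp x) = \Phi(\eps(x)).
\end{equation}

\begin{lem} \label{L:eps}
We have $\eps(x) = \sum_{k \ge 0} \alpha_k x^{Q^k}$, where $\alpha_0 = 1$ and $(-\wp)^{\nu(Q^k)} \alpha_k \equiv 1 \pmod{\wp}$. For $0 \le c \le Q-1$,
\[
  \eps(x)^c = \sum_{\substack{n \ \mathrm{reduced} \\ \ell(n) = c}} \gamma_n x^n, \qquad \text{where} \quad
  (-\wp)^{\nu(n)} \gamma_n \equiv \langle n \rangle \pmod{\wp}.
\]
In particular $\ord_v(\gamma_n) = -\nu(n)$.
\end{lem}

\begin{proof}
If $\eps(x) = \sum a_n x^n$, then \eqref{E:eps} says that $(\wp^n - \wp) a_n = a_{n/Q}^Q$, where the right-hand side is $0$ if $Q \nmid n$. Since $a_1 = 1$ and $\nu(Q^k) = 1 + Q\nu(Q^{k-1})$, the first statement follows by induction. The terms in the multinomial expansion of $\eps(x)^c$ are indexed by tuples $(n_k)$ with sum $c < Q$. The $n_k$ are thus the base $Q$ digits of the exponent $n = \sum n_k Q^k$, and the coefficient of $x^n$ is $\langle n \rangle \prod \alpha_k^{n_k}$. Finally $\nu(n) = \sum n_k \nu(Q^k)$.
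\end{proof}

For $F \in K_v[[t]] = K_v[[y]]$, let $\mu_r(F)$ be the coefficient of $x^r$ after the substitution $t = e_C(x)$, or equivalently $y = \eps(x)$. Thus $\beta_{r,j} = \mu_r(t^j)$. For a linear functional $\mu : K_v[y] \to K_v$ and a real number $\sigma \ge 0$, we set
\[
  N(\mu,\sigma) = \sup_{j \ge 0} \bigl( j\sigma - \ord_v \mu(y^j) \bigr).
\]
Then $N(\mu+\mu',\sigma) \le \max\{ N(\mu,\sigma), N(\mu',\sigma) \}$, with equality if the two values differ. We write $N_r(\sigma) = N(\mu_r,\sigma)$. Since $\mu_r(y^j) = 0$ for $j > r$, this is a convex, piecewise linear function. Let $\sigma_0 = 1/(Q-1)$.

\begin{lem} \label{L:N}
Let $r \ge 0$ and $\sigma \ge 0$.
\begin{enumerate}
\item[(a)] $N_r(\sigma) = \max_j ( j\sigma - \ord_v \beta_{r,j} )$.
\item[(b)] $N_r(\sigma) \ge r\sigma$, with equality if $\sigma \ge \sigma_0$. Moreover $N_r(0) \le \nu(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
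Part (a) holds because $t^j \in y^j A_v[[y]]$ and $y^j \in t^j A_v[[t]]$. For (b), we have $\mu_r(y^r) = 1$. In general $\mu_r(y^j)$ is a sum of products $\alpha_{k_1} \cdots \alpha_{k_j}$ with $\sum Q^{k_i} = r$, and each such product has valuation $-\sum \nu(Q^{k_i}) = -(r-j)\sigma_0 \ge -\nu(r)$.
\end{proof}

The polynomials $y^c \Phi(y)^i$, for $0 \le c \le Q-1$ and $i \ge 0$, form a basis of $K_v[y]$. For a functional $\mu$ and $0 \le c \le Q-1$, we can therefore define a functional $\iota_c \mu$ by
\[
  (\iota_c \mu) \bigl( y^{c'} F(\Phi(y)) \bigr) =
  \begin{cases} \mu(F) & \text{if $c' = c$,} \\ 0 & \text{otherwise,} \end{cases}
\]
for $0 \le c' \le Q-1$ and $F \in K_v[y]$.

\begin{lem} \label{L:iota}
For $0 \le \sigma \le \sigma_0$ we have $N(\iota_c \mu, \sigma) = c\sigma + N(\mu, Q\sigma)$. Furthermore, on $K_v[y]$,
\begin{equation} \label{E:decomp}
  \mu_r = \sum_{\substack{X' + R' = r \\ X' \ \mathrm{reduced}}} \gamma_{X'}\, \wp^{R'}\, \iota_{\ell(X')} \mu_{R'}.
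\end{equation}
\end{lem}

\begin{proof}
For $j = c + Qi$ we have $y^c \Phi(y)^i = y^j + \sum_{l<j} a_{jl} y^l$, with
\[
  \ord_v(a_{jl}) \ge (j-l)\sigma_0 \ge (j-l)\sigma.
\]
The entries of the inverse of this unitriangular matrix satisfy the same inequalities. So in the definition of $N(\,\cdot\,,\sigma)$ we may replace each $y^{c+Qi}$ by $y^c \Phi(y)^i$, and the first statement follows. By \eqref{E:eps} we have $\mu_r(y^c \Phi(y)^i) = [x^r]\, \eps(x)^c \eps(\wp x)^i$, and expanding $\eps(x)^c$ by Lemma~\ref{L:eps} gives~\eqref{E:decomp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Goss}]
We use induction on $r$. The case $r=0$ is clear, so let $r \ge 1$. For $0 \le \sigma \le \sigma_0$, the value of $N(\,\cdot\,,\sigma)$ on the term of \eqref{E:decomp} indexed by $X'$ is
\[
  N_{r,X'}(\sigma) = \nu(X') - R' + \ell(X')\sigma + N_{R'}(Q\sigma).
\]
Since $N_{R'}(0) \le \nu(R') \le R'$, we have $N_{r,X'}(0) \le \nu(X')$, and therefore $N_r(0) \le \rho(r)$. This bound holds for every non-negative integer in place of $r$. Applying it to $R'$ and using Lemma~\ref{L:greedy}, we find
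\begin{equation} \label{E:gap}
  N_{r,X'}(0) < \nu(X) - R \qquad \text{for $X' < X$.}
\end{equation}
At the other end of the interval, Lemma~\ref{L:N}(b) and \eqref{E:nu} give $N_{r,X'}(\sigma_0) = r\sigma_0$ for every~$X'$.

Now consider the affine function
\[
  \Lambda(\sigma) = \nu(X) - R + (\ell(X) + QR)\sigma.
\]
It satisfies $\Lambda(\sigma_0) = r\sigma_0$, and $\Lambda \le N_{r,X}$ by Lemma~\ref{L:N}(b). For $X' < X$ the convex function $N_{r,X'} - \Lambda$ is negative at $0$ and vanishes at $\sigma_0$, so it is negative on $[0,\sigma_0)$. On this interval the term indexed by $X$ is thus strictly larger than all the others, and
\begin{equation} \label{E:Nrec}
  N_r(\sigma) = \nu(X) - R + \ell(X)\sigma + N_R(Q\sigma), \qquad 0 \le \sigma < \sigma_0.
\end{equation}
Taking $\sigma = 0$ and comparing with \eqref{E:recursion}, we get $N_r(0) = \delta(r)$. By Lemma~\ref{L:N}(a) this is~(a).

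By Lemma~\ref{L:N}(a) and the theory of Newton polygons, the number of zeros of $G_{r+1}$ of valuation $-\sigma < 0$ is the jump in the slope of $N_r$ at~$\sigma$. There is no jump for $\sigma > \sigma_0$. At $\sigma_0$ the slope changes from $\ell(X) + QR$ to $r$, a jump of $(Q-1)(\nu(X) - R)$. For $0 < \sigma < \sigma_0$, the jump of $N_r$ at $\sigma$ is $Q$ times that of $N_R$ at $Q\sigma$, by~\eqref{E:Nrec}. Part (b) now follows from the induction hypothesis for~$R$.
\end{proof}

To describe the leading term of $\mu_r$ we use a basis built from digits, in the manner of Carlitz (cf.~\cite{Conrad}). For $j = \sum j_b Q^b$ written in base $Q$, let
\[
  B_j(y) = \prod_{b \ge 0} \Phi_b(y)^{j_b}.
\]
Then $B_j$ is monic of degree $j$ and $B_j \equiv y^j \pmod{\wp}$. The $B_j$ form a basis of $A_v[y]$, and we let $B_j^*$ be the dual functionals. If $j < Q^n$, then $B_j^*$ vanishes on the ideal generated by $\Phi_n$, which is spanned by the $B_i$ with $i \ge Q^n$. By Weierstrass division $A_v[y]/(\Phi_n) = A_v[[y]]/(\Phi_n)$, so $B_j^*$ extends to a functional on $A_v[[y]]$ that is continuous for the $(\wp,y)$-adic topology. It satisfies $B_j^*(F) \equiv [y^j]F \pmod{\wp}$. Finally we set
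\[
  \kappa_r = \prod_{b \ge 0} \gamma_{X_b}\, \wp^{R_{b+1}},
\]
so that $\wp^{\delta(r)} \kappa_r \equiv \eta(r) \pmod{\wp}$ by Lemma~\ref{L:eps}.

\begin{prop} \label{P:leading}
Let $r \ge 0$ and $F \in A_v[[y]]$.
\begin{enumerate}
\item[(a)] $\wp^{\delta(r)} \mu_r(F) \equiv \eta(r) \cdot [y^{J(r)}]F \pmod{\wp}$.
\item[(b)] If $n \ge 0$ and every part of $r$ is divisible by $Q^{n+1}$, then
\[
  \kappa_r^{-1} \mu_r(F) \equiv B_{J(r)}^*(F) \pmod{\wp^{Q^n}}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $M = 1$ in case (a) and $M = Q^n$ in case~(b). We show by induction on $r$ that $\kappa_r^{-1} \mu_r \equiv B_{J(r)}^* \pmod{\wp^M}$ on $A_v[y]$, which suffices by continuity. We have $\mu_0 = B_0^*$. For $r \ge 1$, divide \eqref{E:decomp} by $\kappa_r = \gamma_X \wp^R \kappa_R$. The term indexed by $X$ becomes $\iota_{\ell(X)} (\kappa_R^{-1} \mu_R)$. Since $B_{c+Qj}(y) = y^c B_j(\Phi(y))$, we have $\iota_c B_j^* = B_{c+Qj}^*$. So by the induction hypothesis, Lemma~\ref{L:iota}, and \eqref{E:recursion}, this term is congruent to $B_{J(r)}^*$ modulo~$\wp^M$. It remains to check that
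\[
  \delta(r) - N_{r,X'}(0) \ge M \qquad \text{for $X' < X$.}
\]
By \eqref{E:gap} the left-hand side is an integer greater than $\delta(R) = N_R(0) \ge 0$. This settles~(a).

In case (b), suppose first that $R > 0$. Then $R = Q^n(j+Q-1)$ for a positive integer $j \equiv 1 \pmod{Q}$. We have $[x^{j+Q-1}]\, \eps(x)^j = j\alpha_1 = \alpha_1$. Hence $\mu_R(y^{jQ^n}) = \alpha_1^{Q^n}$, and $\delta(R) \ge Q^n$ as required.

If $R = 0$, then $\delta(r) = \nu(r)$, and so
\[
  \delta(r) - N_{r,X'}(0) \ge \nu(r) - \nu(X') - \nu(R') + R' \ge R'.
\]
The remainder of $X'$ modulo $Q^{n+1}$ is reduced, so it is at most $(Q-1)Q^n$ by Lemma~\ref{L:basic}(a). As $r$ is a multiple of $Q^{n+1}$ larger than $X'$, we get $R' \ge Q^n$.
\end{proof}

\section{Theta operators and exact denominators} \label{S:denominators}

We now show that the denominator of $G_{r+1}$ is needed in full on every non-zero space of $v$-adic modular forms.

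\begin{thm} \label{T:main} \
\begin{enumerate}
\item[(a)] Suppose that $\cM_s^m \neq 0$, and let $r \ge 0$. For $a \in K_v$, we have
\[
  a\Theta^r \bigl( \cM_s^m(A_v) \bigr) \subseteq \cM_{s+2r}^{m+r}(A_v)
\]
if and only if $\ord_v(a) \ge \delta(r)$. The operator $\Theta^r$ has the same norm on $\cM_s^m$ as on~$\cB$.
\item[(b)] A series $f = \sum c_n u^n \in A_v[[u]]$ satisfies $\ord_v(\Theta^r f) = -\delta(r)$ for all $r \ge 0$ if and only if, for every power $P$ of $p$, there is an $n \equiv 1 \pmod{P}$ with $c_n \in A_v^{\times}$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (b) applies to Gekeler's cusp form $h = -u + \cdots \in A[[u]]$, of weight $q+1$ and type $1$, and to his false Eisenstein series $E = u + \cdots \in A[[u]]$ (see \cite[\S\S 8--10]{Gekeler88}). Each of them attains the bound for all $r$ and all $v$ at once.
\end{rem}

\begin{lem} \label{L:attain}
Let $P > 1$ be a power of $p$, and let $f = \sum c_n u^n \in A_v[[u]]$. Then $\ord_v(\Theta^r f) = -\delta(r)$ for all $r < P$ if and only if $c_n \in A_v^{\times}$ for some $n \equiv 1 \pmod{P}$.
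\end{lem}

\begin{proof}
As $G_P = u^P$, we have $\Theta^{P-1} = \Delta_{P-1}$ and $\delta(P-1) = 0$. By Lucas's theorem,
\[
  \Delta_{P-1}(f) = \sum_{n \equiv 1 \ (\mathrm{mod}\ P)} c_n u^{n+P-1}.
\]
So the condition on the coefficients says that $\Delta_{P-1}(f) \not\equiv 0 \pmod{\wp}$, and it is necessary.

Conversely, assume that it holds, and let $r < P$. By Theorem~\ref{T:Goss}(a), $\wp^{\delta(r)} \Theta^r f$ is integral, and there is a least index $j_0$ with $\ord_v(\beta_{r,j_0}) = -\delta(r)$. Put $i = P-1-j_0$. For $j_0 < j \le r$ we have $i, j < P \le i+j$, so $p$ divides $\binom{i+j}{i}$. Also $\binom{P-1}{j_0} \equiv (-1)^{j_0} \pmod{p}$. Then \eqref{E:Theta} and \eqref{E:comp} give
\[
  \Delta_i \bigl( \wp^{\delta(r)} \Theta^r f \bigr) \equiv (-1)^{j_0} \wp^{\delta(r)} \beta_{r,j_0}\, \Delta_{P-1}(f) \not\equiv 0 \pmod{\wp}.
\]
Since $\Delta_i$ preserves $A_v[[u]]$, it follows that $\wp^{\delta(r)} \Theta^r f \not\equiv 0 \pmod{\wp}$.
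\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (b) follows from Lemma~\ref{L:attain}. By \eqref{E:Theta} and Theorem~\ref{T:Goss}(a), the operator $\wp^{\delta(r)} \Theta^r$ preserves $A_v[[u]]$. In view of Theorem~\ref{T:PZ}(a), it remains to find $f \in \cM_s^m(A_v)$ with $\ord_v(\Theta^r f) = -\delta(r)$.

We use $h$ and the normalized Eisenstein series $g_1$, $g_d \in 1 + uA[[u]]$, which have type $0$ and weights $q-1$ and $Q-1$. By \cite[Prop.~6.9, Cor.~6.12]{Gekeler88}, $g_d \equiv 1 \pmod{\wp}$. Fix a power $P > r+1$ of $p$, and choose $n \ge 1$ with $n \equiv 1 \pmod{P}$ and $n \equiv m \pmod{q-1}$. Since $s_1 \equiv 2m \pmod{q-1}$, there is an integer $n' \ge 0$ such that
\[
  k := n(q+1) + n'(q-1) \equiv s_1 \pmod{Q-1}.
\]
Choose positive integers $e_i$ that tend to $(s_2 - k)/(Q-1)$ in $\ZZ_p$. The forms $h^n g_1^{n'} g_d^{e_i}$ have type $m$, and their weights tend to~$s$. They converge in $\cB$, because $g_d^{p^j} \equiv 1 \pmod{\wp^{p^j}}$ for all~$j$. Their limit $f = \pm u^n + \cdots$ lies in $\cM_s^m(A_v)$, and Lemma~\ref{L:attain} applies to it.
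\end{proof}

By Lemma~\ref{L:N}(b) we have $0 \le \delta(r) \le \nu(r)$, and we can say when each extreme occurs.

\begin{cor} \label{C:extremes}
Suppose that $\cM_s^m \neq 0$, and let $r \ge 0$.
\begin{enumerate}
\item[(a)] The factor $\Pi_r$ is optimal at $v$, that is $\delta(r) = \ord_v(\Pi_r)$, if and only if $r$ is reduced.
\item[(b)] $\Theta^r$ maps $\cM_s^m(A_v)$ into $\cM_{s+2r}^{m+r}(A_v)$ if and only if the prime-to-$p$ part of $r+1$ is less than~$Q$.
\end{enumerate}
\end{cor}

\begin{proof}
If $R = 0$, then $\delta(r) = \nu(r)$. If $R > 0$, then $\delta(r) \le \nu(X) + \nu(R) - R < \nu(r)$. This proves~(a). If $r + 1 = p^e k$ with $k < Q$, then $G_k$ is $v$-integral because $\nu(k-1) = 0$, and hence so is $G_{r+1} = G_k^{p^e}$. Conversely, if $\delta(r) = 0$, then Proposition~\ref{P:leading}(a) with $F = y^r$ shows that $J(r) = r$, and Lemma~\ref{L:basic}(c) applies.
\end{proof}

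\begin{rem}
Only $\binom{n+p-1}{p-1}^w$ of the integers $r < Q^n$ are reduced, so $\Pi_r$ is rarely optimal at a given place. An integer that is reduced for $q$ is reduced for every power of~$q$. Thus $\Pi_r$ is optimal at all finite places if and only if the base $q$ digits of $r$ add without carrying in base~$p$.
\end{rem}

\section{Limits of theta operators} \label{S:limits}

Let $C[\wp^n] \subseteq \overline{K}_v$ be the set of roots of $C_{\wp^n}(t)$, all of which have positive valuation. For $n \ge 1$, $1 \le c \le Q-1$, and $f \in \cB$, we define
\begin{equation} \label{E:P}
  \cP_{n,c}(f) = \frac{1}{\wp^n} \sum_{\xi \in C[\wp^n]} \phi\bigl( C_{\wp^{n-1}}(\xi) \bigr)^{Q-1-c}\, f\biggl( \frac{u}{1-\xi u} \biggr),
\end{equation}
with $0^0 = 1$. In terms of $z$, this is a weighted sum of translates of $f$ by elements of $\wp^{-n}A$. Twisting operators of this kind on Drinfeld modular forms were studied by Perkins~\cite{Perkins17}.

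\begin{thm} \label{T:limits} \
\begin{enumerate}
\item[(a)] The operator $\cP_{n,c}$ preserves $A_v[[u]]$. For each $b \ge 0$, the operator $\cP_{n,c} \circ \Theta^b$ is the limit in operator norm of a sequence $a_i \Theta^{r_i}$ with $a_i \in K_v$ and $r_i \to \infty$, and for all $s$ and $m$,
\[
  \cP_{n,c} \circ \Theta^b : \cM_s^m \to \cM_{s+2b+(2c,0)}^{m+b+c}.
\]
\item[(b)] Conversely, let $a_i \in K_v$ and $r_i \to \infty$. Suppose that $T(f) = \lim a_i \Theta^{r_i}(f)$ exists in $\cB$ for every $f \in \cM_s^m$, and that $T \neq 0$. Then $\ell_p(r_i)$ is bounded, and $T = a\, \cP_{n,c} \circ \Theta^b$ on $\cM_s^m$ for some $a \in K_v^{\times}$ and some $n$, $c$,~$b$.
\end{enumerate}
\end{thm}

We first relate $\cP_{n,c}$ to the functionals of \S\ref{S:Goss}.

\begin{lem} \label{L:twist}
If $j = (c+1)Q^{n-1} - 1$, then $\cP_{n,c} = \sum_{l \ge 0} B_j^*(t^l)\, \Delta_l$.
\end{lem}

\begin{proof}
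The series $\phi$ maps $C[\wp^n]$ bijectively onto the group $Z_n$ of roots of $\Phi_n$, and $\phi \circ C_{\wp^{n-1}} = \Phi_{n-1} \circ \phi$. So it suffices to show for $F(y) \in A_v[[y]]$ that
\[
  \sum_{\zeta \in Z_n} \Phi_{n-1}(\zeta)^{Q-1-c} F(\zeta) = \wp^n B_j^*(F).
\]
Both sides vanish on multiples of $\Phi_n$, so we may take $F = B_i$, where $i < Q^n$ has base $Q$ digits $i_0, \dots, i_{n-1}$.

We have $Z_1 = \FF_Q \cdot (-\wp)^{1/(Q-1)}$. Hence for $0 \le k < 2(Q-1)$, the sum $\sum_{\zeta \in Z_1} \zeta^k$ is $\wp$ if $k = Q-1$ and is $0$ otherwise. By the binomial theorem, the same holds for the sum over any coset of $Z_1$ when $k \le Q-1$. The fibers of $\Phi : Z_l \to Z_{l-1}$ are such cosets. Summing over fibers $n-1$ times, we find that the left-hand side vanishes unless $i_0 = \cdots = i_{n-2} = Q-1$, in which case it equals
\[
  \wp^{n-1} \sum_{\zeta \in Z_1} \zeta^{Q-1-c+i_{n-1}}.
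\]
This is $\wp^n$ if $i_{n-1} = c$, that is if $i = j$, and it is $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:limits}]
By Lemma~\ref{L:twist}, $\cP_{n,c}$ preserves $A_v[[u]]$. Suppose that $(r_i')$ is a sequence with $J(r_i') = (c+1)Q^{n-1} - 1$, such that the largest power of $Q$ dividing all parts of $r_i'$ tends to infinity. Apply Proposition~\ref{P:leading}(b) to each $F = t^l$. By \eqref{E:Theta} and Lemma~\ref{L:twist}, we see that $\kappa_{r_i'}^{-1} \Theta^{r_i'} \to \cP_{n,c}$ in operator norm. For fixed $b$ and large $i$ we have $\binom{r_i'+b}{b} \equiv 1 \pmod{p}$, and so by \eqref{E:comp},
\begin{equation} \label{E:limit}
  \kappa_{r_i'}^{-1}\, \Theta^{r_i'+b} \to \cP_{n,c} \circ \Theta^b \quad \text{in operator norm.}
\end{equation}

For (a) we take
\[
  r_i' = (Q-1)Q^{i+n-1} + \cdots + (Q-1)Q^{i+1} + cQ^i.
\]
By Lemma~\ref{L:basic}(a) these $n$ summands are the parts of $r_i'$, so \eqref{E:limit} applies. Since $r_i' \to (c,0)$ in $\bbS$ and $r_i' \equiv c \pmod{q-1}$, the last claim of (a) follows from Theorem~\ref{T:PZ}.

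For (b), note from \eqref{E:beta} that $\beta_{r,j} = 0$ unless $r$ is a sum of $j$ powers of $q$, which requires $j \ge \ell_p(r)$. Hence $u^{\ell_p(r)}$ divides $\Theta^r f$ for every~$f$. As $T \neq 0$, it follows that $\ell_p(r_i) \le L$ for some $L$ and all~$i$. After passing to a subsequence, $r_i$ converges to some $b \in \ZZ_p$. The digit sum of $b$ is at most $L$, so $b$ is a non-negative integer. For large $i$ the integers $r_i' = r_i - b$ are positive and have digit sum at most $L$, and they tend to $0$ in~$\ZZ_p$.

By Lemma~\ref{L:bounded}, for large $i$ the integer $r_i'$ has at most $L$ parts, and the largest power of $Q$ dividing all of them tends to infinity. By Lemma~\ref{L:basic}(b), every part except possibly the last is then full. Passing to a further subsequence, we may assume that the number $n$ of parts and the value $c$ of $\ell$ on the last part are constant. Then $J(r_i') = (c+1)Q^{n-1} - 1$, and \eqref{E:limit} holds.

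The operator $\cP_{n,c} \circ \Theta^b$ is non-zero on $\cB$. Indeed, by \eqref{E:P} its value $\cP_{n,c}(G_{b+1})$ at $u$ is a rational function with a pole at $1/\xi$ whenever $\xi \in C[\wp^n]$ and $C_{\wp^{n-1}}(\xi) \neq 0$. By Theorem~\ref{T:main}(a) and \eqref{E:limit}, this operator has the same norm on $\cM_s^m$ as on $\cB$, so it is non-zero at some $f \in \cM_s^m$. Both $a_i \Theta^{r_i} f$ and $\kappa_{r_i'}^{-1} \Theta^{r_i} f$ converge, the latter to a non-zero limit. Therefore $a_i \kappa_{r_i'}$ converges to some $a \in K_v$, and $T = a\, \cP_{n,c} \circ \Theta^b$. Finally $a \neq 0$ because $T \neq 0$.
\end{proof}

\section{Bernoulli--Carlitz numbers} \label{S:BC}

The Bernoulli--Carlitz numbers are defined by
\[
  \frac{x}{e_C(x)} = \sum_{k \ge 0} z_k x^k, \qquad z_k = \frac{BC_k}{\Pi_k}.
\]
We have $z_k = 0$ unless $q-1$ divides $k$. For positive multiples $k$ of $q-1$, $z_k = \zeta_C(k)/\tpi^k$ is a normalized Carlitz zeta value (see \cite[\S 9.2]{Goss}), and up to sign it is the constant term of the Eisenstein series of weight~$k$. Since $z_{pk} = z_k^p$, it is enough to consider $k$ prime to~$p$. Carlitz's analogue of von Staudt's theorem determines the denominator of $BC_k$. The following result also controls the numerator.

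\begin{thm} \label{T:BC}
Let $k$ be a positive multiple of $q-1$ with $p \nmid k$, and write $J(k-1) + 1 = p^e k_0$ with $p \nmid k_0$.
\begin{enumerate}
\item[(a)] If $Q-1$ divides $k$, then
\[
  \wp^{\delta(k-1)+1} z_k \equiv -\eta(k-1)/k \pmod{\wp}.
\]
In particular $\ord_v(BC_k) = \nu(k) - \delta(k-1) - 1$.
\item[(b)] If $Q-1$ does not divide $k$, then $k_0 < Q-1$, $z_{k_0} \in A_v$, and
\[
  \wp^{\delta(k-1)} z_k \equiv \eta(k-1)\, z_{k_0}^{p^e} \pmod{\wp}.
\]
In particular $\ord_v(BC_k) \ge \nu(k) - \delta(k-1)$, with equality if and only if $BC_{k_0} \in A_v^{\times}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\delta = \delta(k-1)$ and $\eta = \eta(k-1)$. By Lemma~\ref{L:basic}(c), $k_0 \le Q-1$ and $p^e k_0 \equiv k \pmod{Q-1}$. So $k_0 = Q-1$ in case (a), and $k_0 < Q-1$ in case~(b).

Let $t = \psi(y)$ be the inverse of $\phi$, and write
\[
  \frac{y}{\psi(y)} = \sum_{n \ge 0} \omega_n y^n \in A_v[[y]], \qquad \frac{x}{\eps(x)} = \sum_{n \ge 0} z_n' x^n.
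\]
Proposition~\ref{P:leading}(a), applied with $r = k-1$ to $F = 1/t - 1/y \in A_v[[y]]$, gives
\begin{equation} \label{E:compare}
  \wp^{\delta} (z_k - z_k') \equiv \eta\, \omega_{p^e k_0} \pmod{\wp}.
\end{equation}

In case (b), $z_k' = 0$ because $\eps(x)/x$ is a series in $x^{Q-1}$. Since $\psi \circ \eps = e_C$ and $\eps(x) \equiv x \pmod{x^Q}$, we have $\omega_n = z_n$ for $n < Q-1$. So (b) follows from \eqref{E:compare} once we know that $\omega_{pn} = \omega_n^p$. The series $\psi = e_C \circ \eps^{-1}$ is additive, and to check this identity we may truncate it to an additive polynomial with derivative~$1$. Taking the logarithmic derivative then gives $\omega_n = -\sum \zeta^{-n}$ for $n \ge 1$, summed over the non-zero roots of the polynomial, and the identity follows.

In case (a) we remove the pole of $1/y$ by the usual device from the theory of $p$-adic zeta functions. Let
\[
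  F = \frac{1}{y} - \frac{1+\wp}{y + \Phi(y)} = \frac{y^{Q-2}}{1 + \wp + y^{Q-1}} \in A_v[[y]].
\]
Since $\eps(x) + \Phi(\eps(x)) = \eps((1+\wp)x)$, we have $\mu_{k-1}(F) = (1 - (1+\wp)^k) z_k'$. The coefficient of $y^{p^e(Q-1)-1}$ in $F$ is congruent modulo $\wp$ to $(-1)^{p^e-1}$, which is $1$ in~$\FF_p$. Proposition~\ref{P:leading}(a) therefore gives
\[
  \wp^{\delta} \bigl( 1 - (1+\wp)^k \bigr) z_k' \equiv \eta \pmod{\wp}.
\]
As $1 - (1+\wp)^k \equiv -k\wp \pmod{\wp^2}$ and $p \nmid k$, we obtain $\wp^{\delta+1} z_k' \equiv -\eta/k \pmod{\wp}$. By \eqref{E:compare} the same congruence holds for~$z_k$.
\end{proof}

\begin{rem}
If $d = 1$, then only case (a) occurs. If $d = 2$, then in case (b) we have $z_{k_0} = (-1/D_1)^{k_0/(q-1)} \in A_v^{\times}$. So the theorem determines $\ord_v(BC_k)$ for all $k$ at every place of degree at most~$2$. For larger $d$ it gives only a lower bound in the case that $\wp$ divides $BC_{k_0}$.
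\end{rem}

\begin{exam}
Let $q = 3$ and $d = 2$, and recall Example~\ref{Ex:645}. Case (a) gives $\ord_v(BC_{304}) = 36 - 21 - 1 = 14$. For $k = 646$ we have $J(645) + 1 = 2 \cdot 3^5$, so $k_0 = 2$, and case (b) gives $\ord_v(BC_{646}) = 78 - 4 = 74$. These agree with the two exact values that Perkins~\cite{Perkins14} found by computer. His lower bound for the second was~$69$.
\end{exam}

\end{document}
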